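\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
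\numberwithin{equation}{section}

\begin{document}

\title[Gaussian fields between arbitrary barriers]{The Probability that a
Gaussian Field Stays Between Two Arbitrary Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G15; Secondary 60G22, 60F10, 46E35}
\keywords{Non-crossing probability; fractional Brownian motion; double
obstacle problem; small deviations; integral test}

\begin{abstract}
We determine the logarithm of the probability that a Gaussian field stays
between two arbitrary barriers, with the exact energy term and a remainder
that is sharp up to constants independent of the barriers. The Cameron--Martin
space is a Sobolev space of order $s=H+d/2$ on $\R^d$, $0<H<1$, which covers
Brownian motion, fractional Brownian motion and rough Mat\'ern fields. In
every dimension the estimate has a variational form. For $s<3/2$, and in
particular for $d=1$, the remainder is an explicit sum over dyadic cubes,
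read off from the solution of the double obstacle problem. The threshold
$3/2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The probability that a Gaussian process remains between two barriers is a
basic quantity in the study of first passage times, small deviations and
laws of the iterated logarithm. Three mechanisms make it small: the barriers
may force the process to follow a trend, they may leave it little room to
fluctuate, or they may offer it many chances of a rare crossing. Each
mechanism has its own theory, with its own regularity assumptions. The
problem of estimating the probability for an arbitrary pair of barriers,
where all three act together, has to our knowledge remained open even for
Brownian motion.

In this paper we solve this problem, up to constants in the remainder, for
centered Gaussian fields $X$ of unit variance on $\R^d$ whose Cameron--Martin
space $(\HH,\|\cdot\|)$ is the Sobolev space of order $s=H+d/2$, $0<H<1$.
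Brownian motion and fractional Brownian motion on $(0,\infty)$ belong to this
class after a logarithmic change of time. For functions
$L,U:\R^d\to[-\infty,\infty]$ put
\[
p:=\PP(L\le X\le U\text{ on }\R^d),\qquad
\cC:=\{g\in\HH:L\le g\le U\},
\]
and let $v_g:=(U-g)\wedge(g-L)$ for $g\in\cC$. To a function $v\ge0$ we assign
\[
\cN(v):=\#\Big\{Q:\inf_{Q^*}v\le r_Q^H\Big\}+\cK(v),\qquad
\cK(v):=\sum_{Q\in\cM(v)}\Psi\Big(\inf_Qv\Big).
\]
Here $Q$ runs over the dyadic cubes of side $r_Q\le1$, $Q^*$ is the concentric
cube of side $3r_Q$, $\cM(v)$ consists of the maximal cubes with
$\inf_Qv\le r_Q^{-H}$, and $\Psi$ is the standard Gaussian tail. Our first
result is that
\begin{equation}\label{eq.intro1}
\inf_{g\in\cC}\Big(\frac12\|g\|^2+c\,\cN(v_g)\Big)\le-\log p\le
\inf_{g\in\cC}\Big(\frac12\|g\|^2+C\,\cN(v_g)\Big),
\end{equation}
where $c,C>0$ do not depend on the barriers.

Our second result evaluates these infima. Let $h$ be the element of least norm
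in $\cC$, that is, the solution of the double obstacle problem, and let $\mu$
be the signed measure with which the barriers push on it. For Brownian motion,
$h$ is the taut string. Call $Q$ \emph{pinched} if
\[
r_Q^H|\mu|(Q^*)\ge1\qquad\text{or}\qquad
\inf_{Q^*}(U-h)+\inf_{Q^*}(h-L)\le r_Q^H.
\]
If $s<3/2$, which is always so for $d=1$, or if there is only one barrier, then
\begin{equation}\label{eq.intro2}
-\log p-\frac12\|h\|^2\asymp\#\{\text{pinched cubes}\}+\cK(v_h).
\end{equation}
For $s\ge3/2$ there are pairs of barriers for which \eqref{eq.intro2} fails.

Two consequences are worth recording. First, we obtain a necessary and
sufficient condition for $p>0$: there must be some $g\in\cC$ with
$\cN(v_g)<\infty$. For $d=1$ this says that $\cC\ne\emptyset$ and that the
right-hand side of \eqref{eq.intro2} is finite. Second, the estimates are
uniform, so they pass from one asymptotic regime to another. For example, let
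$d=1$, let $\langle h,\varphi\rangle=y\int_0^1\varphi\,dt$ for
$\varphi\in\HH$, and take $L=h$, $U=h+\varepsilon$ on $[0,1]$, with no
constraint elsewhere. Counting cubes gives
\[
-\log p-\frac12\|h\|^2\asymp y^{1/(1+H)}+\varepsilon^{-1/H},
\qquad y\ge1,\ 0<\varepsilon\le1.
\]

Our results join several lines of work. The sum $\cK$ replaces the integral in
the test of Kolmogorov, Petrovsky and Erd\H{o}s \cite{Pe,Er} and in its
Gaussian extension \cite{Wa}, which concern monotone boundaries. The term
$\varepsilon^{-1/H}$ is the small deviation rate. It was studied for corridors
with regular walls in \cite{Mo,No}, for fractional Brownian motion in
\cite{MR}, and on fractal sets in \cite{LLS}. For $H=1/2$, the term $y^{2/3}$
is the correction known for parabolic and circular barriers \cite{Gr,FS}. In
such regular cases the earlier results are often more precise, since they
identify constants that we do not.

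The closest general results are the following. For a tube of constant width
around an arbitrary function, Kuelbs, Li and Linde \cite{KLL} bound $-\log p$
from both sides by an energy plus a centered small ball exponent. The two
bounds use different widths, and the corresponding energies need not be
comparable. Hashorva, Mishura and Shevchenko \cite{HMS} treat general Gaussian
processes with a single barrier and a trend of size $y\to\infty$, and obtain
$\log p$ up to $o(y)$. For the special case of a high minimum, see
\cite{AMS,WCS,DHN}. Mourtada \cite{Mou} has recently characterized the
Gaussian measure of small symmetric convex sets, up to constant factors and
dilations. In \eqref{eq.intro1} and \eqref{eq.intro2} there are two unrelated
barriers, they are not moved or dilated, and the energy keeps its exact
coefficient.

The proof recenters the conditioned field at its barycenter, as is customary
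for non-symmetric convex bodies \cite{MP}. It uses the Gaussian correlation
and Brascamp--Lieb inequalities, local nondeterminism in the manner of
\cite{MR}, and the local estimates behind the double sum method \cite{Pi}. The
threshold $3/2$ enters through a theorem of Bourdaud and Meyer \cite{BM}.

\section{Setting and notation}

Fix $d\ge1$, $H\in(0,1)$ and $\kappa\ge1$, and put $s:=H+d/2$. Distances in
$\R^d$ are taken in the maximum norm, and
$\|f\|_\theta^2:=\int(1+|\lambda|^2)^\theta|\hat f(\lambda)|^2d\lambda$.
Throughout, $X$ is a continuous centered Gaussian field on $\R^d$ with
$\E X_t^2=1$, whose Cameron--Martin space is $\HH=\{f:\|f\|_s<\infty\}$, with
\begin{equation}\label{eq.ass}
\kappa^{-1}\|f\|_s\le\|f\|\le\kappa\|f\|_s,\qquad f\in\HH.
\end{equation}
Positive constants $c,C$ depend only on $d,H,\kappa$ unless we say otherwise.

Condition \eqref{eq.ass} holds for stationary fields with spectral density
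comparable to $(1+|\lambda|^2)^{-s}$. In particular it holds for
$X_t=e^{-Ht}B(e^t)$, where $B$ is a fractional Brownian motion of index $H$.
Indeed, the covariance $\cosh(Ht)-\frac12(2\sinh\frac{|t|}2)^{2H}$ has Fourier
transform
\[
\pi^{-1}\Gamma(2H+1)\sin(\pi H)\cosh(\pi\lambda)\,|\Gamma(-H+i\lambda)|^2,
\]
and Stirling's formula applies.

For $f\in\HH$, let $I(f)$ be the element of the Gaussian space of $X$ with
$\E I(f)X_t=f(t)$. The law of $X+f$ has density $\exp(I(f)-\frac12\|f\|^2)$.
Consequently, for symmetric measurable $S$,
\begin{equation}\label{eq.shift}
\PP(X-f\in S)\ge e^{-\|f\|^2/2}\,\PP(X\in S).
\end{equation}
For these facts, Dudley's bound and Gaussian concentration, see \cite{Li}. We
also use the following three results.
\begin{enumerate}
\item[(GC)] The Gaussian correlation inequality \cite{Ro}: under a centered
Gaussian law, the probability of an intersection of symmetric closed convex
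sets is at least the product of their probabilities. By passing to the limit,
this applies to countably many events, each defined by countably many
inequalities $|\xi|\le a$ with $\xi$ in the Gaussian space.
\item[(BL)] The Gaussian Brascamp--Lieb inequality \cite[Theorem 1]{CDP}: let
$Y_1,\dots,Y_n$ be centered jointly Gaussian vectors and $M\ge1$. If
$\Var(\sum_i\alpha_i\cdot Y_i)\le M\sum_i\Var(\alpha_i\cdot Y_i)$ for all
vectors $\alpha_i$, then $\E\prod_if_i(Y_i)\le\prod_i(\E f_i(Y_i)^M)^{1/M}$ for
all measurable $f_i\ge0$.
\item[(BM)] The Bourdaud--Meyer theorem \cite{BM}: if $s<3/2$, then
$\big\||f|\big\|_s\le C\|f\|_s$ for real $f$.
\end{enumerate}
The Gaussian tail satisfies, for $a,y\ge0$ and $z\ge a$,
\begin{equation}\label{eq.tail}
\Psi(a-y)\le e^{(a+1)y}\Psi(a),\qquad \Psi(z)\le e^{-(z^2-a^2)/2}\Psi(a).
\end{equation}

By a \emph{cube} we mean a half-open dyadic cube $Q$ of side $r_Q\le1$. The
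\emph{star} $Q^*$ is the closed concentric cube of side $3r_Q$. Two cubes
\emph{touch} if their closures meet.

\begin{definition}
Let $v:\R^d\to[0,\infty]$ be lower semicontinuous and $a_Q:=\inf_Qv$. Let
$\cP(v)$ be the family of cubes with $\inf_{Q^*}v\le r_Q^H$, and $\cM(v)$ the
family of cubes that are maximal under inclusion among those with
$a_Q\le r_Q^{-H}$. We set
\[
\cK(v):=\sum_{Q\in\cM(v)}\Psi(a_Q),\qquad \cN(v):=\#\cP(v)+\cK(v).
\]
\end{definition}

The cubes of $\cM(v)$ are disjoint and cover $\{v<\infty\}$. By maximality,
\begin{equation}\label{eq.M}
(2r_Q)^{-H}<a_Q\le r_Q^{-H}\qquad\text{if }Q\in\cM(v),\ r_Q<1.
\end{equation}
Hence the cubes inside a given unit cube contribute at most $C$ to $\cK(v)$.
A point with $v\le A$ lies in a cube of $\cM(v)$ that contributes at least
$\Psi(A)$. Therefore, for $A\ge1$,
\begin{equation}\label{eq.count}
\#\Big\{Q:r_Q=1,\ \inf_{Q^*}v\le A\Big\}\le C_A\cK(v),\qquad
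\#\Big\{Q:\inf_{Q^*}v\le Ar_Q^H\Big\}\le C_A\cN(v).
\end{equation}
For the second inequality, take $m$ with $2^{mH}\ge A$. If $r_Q\le2^{-m}$, the
$m$-th ancestor of $Q$ is in $\cP(v)$. Otherwise, the unit cube containing $Q$
is counted in the first inequality.

Replacing $L$ by its upper and $U$ by its lower semicontinuous envelope changes
neither $p$ nor $\cC$. If then $L(t)\ge U(t)$ for some $t$, we have $p=0$. So
from now on \emph{$L$ is upper semicontinuous, $U$ is lower semicontinuous, and
$L<U$ everywhere}.

Suppose that the closed convex set $\cC$ is nonempty, and let $h$ be its element
of least norm. The distribution $\varphi\mapsto\langle h,\varphi\rangle$ is
nonnegative on the open set $\{h<U\}$ and nonpositive on the open set
$\{h>L\}$. These sets cover $\R^d$. Thus the distribution is a signed Radon
measure $\mu$, with $\mu^+$ carried by $\{h=L\}$ and $\mu^-$ by $\{h=U\}$. By
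mollification, $\langle h,\varphi\rangle=\int\varphi\,d\mu$ for all compactly
supported $\varphi\in\HH$. If $g\in\cC$ and $k=g-h$, then
$k\,d\mu=|k|\,d|\mu|$. Multiplying $k$ by smooth cutoffs that increase to $1$,
we get $\langle h,k\rangle=\int|k|\,d|\mu|$, that is,
\begin{equation}\label{eq.energy}
\frac12\|g\|^2=\frac12\|h\|^2+\frac12\|k\|^2+\int|k|\,d|\mu|.
\end{equation}

\begin{definition}
Let $\cT$ be the family of \emph{pinched} cubes, namely those satisfying at
least one of the conditions
\begin{enumerate}
\item[(a)] $r_Q^H|\mu|(Q^*)\ge1$,
\item[(b)] $\inf_{Q^*}(U-h)+\inf_{Q^*}(h-L)\le r_Q^H$.
\end{enumerate}
We set $\cR(L,U):=\#\cT+\cK(v_h)$.
\end{definition}

\section{Preliminary estimates}

The first lemma collects standard estimates. Part (iii) is the bound for smooth
atoms from \cite{FJ}, and part (iv) is of the type used in \cite{Pi}.

\begin{lemma}\label{lem.local}
\begin{enumerate}
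\item[(i)] $\Var(X_t-X_{t'})\le C|t-t'|^{2H}$, and
$\E\sup_{t\in Q}|X_t-X_{t_0}|\le Cr_Q^H$ for $t_0\in Q$.
\item[(ii)] If $0<R\le1$ and $|t-x_j|\ge R$ for all $j$, then
$\Var(X_t\mid X_{x_1},\dots,X_{x_n})\ge cR^{2H}$.
\item[(iii)] If $\psi_Q$ is supported in $Q^*$ and
$|\partial^\alpha\psi_Q|\le Br_Q^{-|\alpha|}$ for $|\alpha|\le d+1$, then for
finite sums $\|\sum_Qy_Qr_Q^H\psi_Q\|^2\le CB^2\sum_Qy_Q^2$.
\item[(iv)] If $1\le a\le r_Q^{-H}$, then $\PP(\sup_Q|X|>a)\le C\Psi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Var(X_t-X_{t'})=\sup_{\|f\|\le1}|f(t)-f(t')|^2$. So (i) follows from
the Sobolev embedding of $\HH$ into the H\"older space of order $H$ and from
Dudley's bound.

The variance in (ii) is the supremum of $f(t)^2/\|f\|^2$ over nonzero $f$
vanishing at all $x_j$. Take a bump of height $1$ and radius $R/2$ at $t$. Its
squared norm is at most $CR^{d-2s}=CR^{-2H}$.

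In (iii), let $f_j$ be the part of the sum with $r_Q=2^{-j}$, and $\eta_j^2$ the
corresponding part of $\sum y_Q^2$. Then
$\|f_j\|_\theta\le CB2^{j(\theta-s)}\eta_j$ for $\theta=0$ and $\theta=d+1$,
hence for all $\theta$ in between. For $i\le j$,
\[
|\langle f_i,f_j\rangle_s|\le\|f_i\|_{s+1/2}\|f_j\|_{s-1/2}
\le CB^22^{(i-j)/2}\eta_i\eta_j,
\]
and we sum over $i,j$.

For (iv), fix $t_0\in Q$ and put $Y_t:=X_t-\E(X_tX_{t_0})X_{t_0}$ and
$S:=\sup_Q|Y|$. The field $Y$ is independent of $X_{t_0}$, vanishes at $t_0$,
and satisfies the increment bound in (i). Dudley's bound and concentration give
$\E\exp(2S/r_Q^H)\le C$. Since $\sup_Q|X|\le|X_{t_0}|+S$ and
$a+1\le2r_Q^{-H}$, \eqref{eq.tail} yields
\[
\PP\Big(\sup_Q|X|>a\Big)\le2\E\Psi(a-S)\le2\Psi(a)\E e^{(a+1)S}\le C\Psi(a).
\qedhere
\]
\end{proof}

Call a family $\mathcal A$ of cubes \emph{saturated} if $P\in\mathcal A$ and
$P^*\subset Q^*$ imply $Q\in\mathcal A$. Both $\cP(v)$ and $\cT$ are saturated.
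The next lemma is a Whitney decomposition.

\begin{lemma}\label{lem.whitney}
Let $\mathcal A$ be finite and saturated. The maximal cubes not in $\mathcal A$
form a partition $\cG(\mathcal A)$ of $\R^d$. At most $2^d\#\mathcal A$ of them
have side less than $1$, and the sides of two touching cubes of
$\cG(\mathcal A)$ differ by a factor of at most $2$.
\end{lemma}

\begin{proof}
Every point lies in a cube not in $\mathcal A$, and the parent of a non-unit
cube of $\cG(\mathcal A)$ is in $\mathcal A$. This gives the first two
assertions. If $Q,Q'\in\cG(\mathcal A)$ touch and $r_{Q'}\le r_Q/4$, then the
parent $P$ of $Q'$ satisfies $P^*\subset Q^*$. Hence $Q\in\mathcal A$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem.sym}
For every lower semicontinuous $v\ge0$,
$\ \PP(|X|\le v)\ge\exp(-C\cN(v))$.
\end{lemma}

\begin{proof}
Assume that $\cN(v)<\infty$ and put $\cG:=\cG(\cP(v))$, so that $v>r_Q^H$ on
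each $Q\in\cG$. Fix $A\ge1$ so large that the bound $C\Psi(a)$ in
Lemma~\ref{lem.local}(iv) is at most $1/2$ for $a\ge A$. Let $\cG_1$ consist of
the non-unit cubes of $\cG$, the unit cubes of $\cG$ touching one of them, and
the unit cubes of $\cG$ with $\inf_Qv\le A$. By Lemma~\ref{lem.whitney} and
\eqref{eq.count}, $\#\cG_1\le C\cN(v)$.

Divide each $Q\in\cG_1$ into dyadic cubes of side $\varepsilon r_Q$. Denote the
resulting cubes by $P_1,\dots,P_n$ and their centers by $x_i$, and put
$\rho_i:=r_Q$ if $P_i\subset Q$. By Lemma~\ref{lem.local}(i) we can fix
$\varepsilon=\varepsilon(d,H,\kappa)$ so that each event
\[
E_i:=\Big\{\sup_{P_i}|X-X_{x_i}|\le\rho_i^H/2\Big\}
\]
has probability at least $1/2$. Note that $n\le C\cN(v)$.

Let $\Sigma$ be the covariance matrix of $Y=(X_{x_i}/\rho_i^H)_{i\le n}$. It is
invertible by Lemma~\ref{lem.local}(ii). Every non-unit cube of $\cG$ is joined
to a unit cube by a chain of touching cubes of $\cG_1$. Order the cubes of
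$\cG_1$ by the length of a shortest such chain, unit cubes first, and number the
$x_i$ accordingly. Then either $\rho_i=1$, or there is $j<i$ with
$|x_i-x_j|\le3\rho_i$. In both cases
$\Var(Y_i\mid Y_1,\dots,Y_{i-1})\le C$, so $\det\Sigma\le C^n$. Moreover,
\[
y\cdot\Sigma^{-1}y=\min\{\|f\|^2:f(x_i)=\rho_i^Hy_i\text{ for all }i\}
\le C\sum_iy_i^2,
\]
by Lemma~\ref{lem.local}(iii) applied to bumps supported in the $P_i$. Thus the
density of $Y$ is at least $e^{-Cn}$ on $[-\frac12,\frac12]^n$, and
$E_0:=\{\max_i|Y_i|\le1/2\}$ has probability at least $e^{-Cn}$. On
$E_0\cap\dots\cap E_n$ we have $|X|\le v$ on all cubes of $\cG_1$.

The rest of $\R^d$ is a union of unit cubes with $\inf v>A$. For every
$Q\in\cM(v)$ contained in one of them, Lemma~\ref{lem.local}(iv) gives
$\PP(\sup_Q|X|\le a_Q)\ge\exp(-C\Psi(a_Q))$. These cubes cover the remaining
points where $v<\infty$. An application of (GC) to all the above events
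completes the proof.
\end{proof}

\begin{lemma}\label{lem.rare}
For every $g\in\cC$, $\ \PP(L-g\le X\le U-g)\le\exp(-c\,\cK(v_g))$.
\end{lemma}

\begin{proof}
Write $v=v_g$ and $b_Q:=a_Q+(a_Q\vee1)^{-1}$. For $Q\in\cM(v)$ choose
$t_Q\in Q$ with $v(t_Q)\le b_Q$. There is a sign $\epsilon_Q$ such that
$E_Q:=\{\epsilon_QX_{t_Q}>b_Q\}$ is disjoint from the event in the statement. By
\eqref{eq.tail}, $\PP(E_Q)\ge c\Psi(a_Q)$. Fix a finite family
$\cM'\subset\cM(v)$. For a unit cube $D$, let $N_D$ be the number of cubes
$Q\in\cM'$ with $Q\subset D$ for which $E_Q$ occurs. We claim that
\begin{equation}\label{eq.second}
\PP(N_D>0)\ge c\,\E N_D.
\end{equation}

This is clear if $D\in\cM(v)$. Otherwise \eqref{eq.M} applies to all cubes
involved. Take two distinct cubes $Q,Q'$ with $a_{Q'}\ge a_Q$, and write $r,b,t$
and $r',b',t'$ for the corresponding quantities. By \eqref{eq.M}, $r'=2^{-m}r$
for some $m\ge0$, and $a_{Q'}\ge2^{(m-1)H}a_Q$. Since $a_Q>1$, it follows that
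$b'-b\ge(2^{(m-1)H}-2)^+$. Let $\varrho$ be the correlation of $\epsilon_QX_t$
and $\epsilon_{Q'}X_{t'}$. By Lemma~\ref{lem.local}(ii),
$1-|\varrho|\ge c|t-t'|^{2H}$. Adding the two variables, we get
$\PP(E_Q\cap E_{Q'})\le\Psi(z)$, where
\[
z^2=\frac{(b+b')^2}{2+2\varrho}
\ge b^2+\frac14(b'-b)^2+\frac12b^2(1-\varrho).
\]
As $b>(2r)^{-H}$, \eqref{eq.tail} gives
\[
\PP(E_Q\cap E_{Q'})\le\PP(E_Q)
\exp\Big(-\frac18\big[(2^{(m-1)H}-2)^+\big]^2-c\big(|t-t'|/r\big)^{2H}\Big).
\]
For given $m$ and $l\ge1$, at most $C2^{md}l^d$ cubes $Q'$ have $|t-t'|\le lr$.
So the sum of the right-hand side over $Q'$ is at most $C\PP(E_Q)$. Hence
$\E N_D^2\le C\E N_D$, and \eqref{eq.second} follows from the Cauchy--Schwarz
inequality.

Let $\chi_D$ be the integer translates of a smooth compactly supported function,
with $\chi_D=1$ on $D$. Then $\sum_D\|\chi_Df\|_\theta^2\le
C_\theta\|f\|_\theta^2$ for integers $\theta\ge0$, and for $\theta=s$ by
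interpolation. If $\nu_D$ is a linear combination of evaluations at points of
$D$, then
\[
\Big|\sum_D\nu_D(f)\Big|=\Big|\sum_D\nu_D(\chi_Df)\Big|
\le C\Big(\sum_D\Var\nu_D(X)\Big)^{1/2}\|f\|.
\]
Taking the supremum over $\|f\|\le1$, we see that the vectors
$(X_{t_Q})_{Q\in\cM',Q\subset D}$ satisfy the hypothesis of (BL) with
$M=M(d,H,\kappa)$. Thus, by \eqref{eq.second},
\[
\PP(N_D=0\text{ for all }D)\le\prod_D\PP(N_D=0)^{1/M}
\le\exp\Big(-c\sum_{Q\in\cM'}\Psi(a_Q)\Big).
\]
It remains to let $\cM'$ increase to $\cM(v)$.
\end{proof}

The cubes in the next lemma may be nested and may have very different sizes.

\begin{lemma}\label{lem.select}
There is $K=K(d,H,\kappa)\ge2$ with the following property. Let $\mathcal A$ be
a finite family of cubes of side at most $1/K$, and let $x_Q\in Q^*$ for
$Q\in\mathcal A$. Then there are $Q_1,\dots,Q_n\in\mathcal A$ such that, with
$x_i:=x_{Q_i}$ and $r_i:=r_{Q_i}$,
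\[
2n+\log\E\exp\Big(-\sum_{i=1}^n\frac{|X_{x_i}|}{r_i^H}\Big)\le-c\,\#\mathcal A.
\]
\end{lemma}

\begin{proof}
Go through $\mathcal A$ in order of nondecreasing side, and select $Q$ if $x_Q$
is at distance greater than $Kr_Q$ from all points selected before. Put
$R_i:=1\wedge\min_{j<i}|x_i-x_j|$, with $R_1:=1$, so that $R_i\ge Kr_i$. By
Lemma~\ref{lem.local}(ii), the conditional density of $X_{x_i}$ given the
earlier variables is at most $CR_i^{-H}$. Integrating in reverse order, we get
\[
2n+\log\E\exp\Big(-\sum_i\frac{|X_{x_i}|}{r_i^H}\Big)
\le\sum_i\Big(C-H\log\frac{R_i}{r_i}\Big),
\]
with $C$ independent of $K$. Fix $K$ with $H\log K\ge2C$. Then the right-hand
side is at most $-\frac H2\sum_i\log(R_i/r_i)$, and it suffices to bound
$\#\mathcal A$ by a constant times this sum.

Fix a dyadic $\rho\le1/K$ and consider the points $x_i$ with $r_i\le\rho$. They
form an initial segment of the sequence. Whenever $R_i<\rho$, join $x_i$ to a
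nearest earlier point by a line segment. We obtain a forest in which each tree
has exactly one vertex with $R_i\ge\rho$. The $(K+2)\rho$-neighborhood of a tree
of length $\Lambda$ has volume at most $C\rho^d(1+\Lambda/\rho)$. By the
selection rule, every cube of $\mathcal A$ of side $\rho$ lies in one of these
neighborhoods. Hence
\[
\#\{Q\in\mathcal A:r_Q=\rho\}\le C\sum_{i:\,r_i\le\rho}\min(1,R_i/\rho).
\]
Summing over $\rho$ gives
$\#\mathcal A\le C\sum_i(3+\log_2(R_i/r_i))\le C\sum_i\log(R_i/r_i)$.
\end{proof}

\section{The two-sided non-crossing estimate}

\begin{theorem}\label{th.var}
There are $c,C>0$, depending only on $d,H,\kappa$, such that for all barriers
$L<U$,
\[
\inf_{g\in\cC}\Big(\frac12\|g\|^2+c\,\cN(v_g)\Big)\le-\log p\le
\inf_{g\in\cC}\Big(\frac12\|g\|^2+C\,\cN(v_g)\Big),
\]
with $\inf\emptyset=\infty$. In particular, $p>0$ if and only if
$\cN(v_g)<\infty$ for some $g\in\cC$.
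\end{theorem}

\begin{proof}
For $g\in\cC$ we have $p\ge\PP(|X-g|\le v_g)$. So the right-hand inequality
follows from \eqref{eq.shift} and Lemma~\ref{lem.sym}. For the left-hand
inequality we may assume that $p>0$.

{\bf Step 1.} Let $\widetilde\E$ denote expectation conditioned on
$E:=\{L\le X\le U\}$, and put $g(t):=\widetilde\E X_t$. If $\xi$ is the
orthogonal projection of $p^{-1}\mathbf 1_E$ onto the Gaussian space, then
$g(t)=\E\xi X_t$. Hence $g\in\cC$, $\xi=I(g)$, and
$\widetilde\E I(f)=\langle g,f\rangle$ for $f\in\HH$. Let $\Phi$ be a measurable
functional with values in $[-\infty,0]$. By the Cameron--Martin formula,
\[
\E e^{\Phi(X)}=\E e^{\Phi(X-f)+I(f)-\|f\|^2/2}
\ge p\,\widetilde\E e^{\Phi(X-f)+I(f)-\|f\|^2/2}.
\]
Jensen's inequality now gives
\begin{equation}\label{eq.jensen}
\log\E e^{\Phi(X)}\ge\log p+\langle g,f\rangle-\frac12\|f\|^2
+\widetilde\E\Phi(X-f).
\end{equation}
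Put $F:=-\log p-\frac12\|g\|^2$. We shall prove that $\cN(v_g)\le CF$.

{\bf Step 2.} Apply \eqref{eq.jensen} with $f=g$ and with $e^\Phi$ the indicator
of $\{x:L-g\le x\le U-g\}$. The last term vanishes, so
$\PP(L-g\le X\le U-g)\ge e^{-F}$. By Lemma~\ref{lem.rare}, $\cK(v_g)\le CF$.
The unit cube containing a cube of $\cP(v_g)$ is itself in $\cP(v_g)$. So, by
\eqref{eq.count}, at most $CF$ cubes of $\cP(v_g)$ have side greater than $1/K$.

{\bf Step 3.} Under $\widetilde\E$, the variable $X_t-g(t)$ is centered and lies
between $(L-g)(t)$ and $(U-g)(t)$. Its positive and negative parts have the same
mean, and one of them is bounded by $v_g(t)$. Therefore
\begin{equation}\label{eq.mean}
\widetilde\E|X_t-g(t)|\le2v_g(t).
\end{equation}
Let $\mathcal A\subset\cP(v_g)$ be a finite family of cubes of side at most
$1/K$, and choose $x_Q\in Q^*$ with $v_g(x_Q)\le r_Q^H$. Take $x_i,r_i$ from
Lemma~\ref{lem.select} and put $\Phi(x):=-\sum_i|x(x_i)|/r_i^H$. By
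\eqref{eq.mean}, $\widetilde\E\Phi(X-g)\ge-2n$. Thus \eqref{eq.jensen} with
$f=g$ yields
\[
-F\le2n+\log\E e^{\Phi(X)}\le-c\,\#\mathcal A.
\]
Since $\mathcal A$ was arbitrary, this and Step 2 give $\cN(v_g)\le CF$.
\end{proof}

\begin{theorem}\label{th.explicit}
Let $L<U$ and $\cC\ne\emptyset$. Then
\begin{equation}\label{eq.upper}
-\log p\le\frac12\|h\|^2+C\,\cR(L,U).
\end{equation}
If $s<3/2$, or $U\equiv\infty$, or $L\equiv-\infty$, then also
\begin{equation}\label{eq.lower}
-\log p\ge\frac12\|h\|^2+c\,\cR(L,U).
\end{equation}
The constants depend only on $d,H,\kappa$.
\end{theorem}

\begin{proof}
Write $\cR=\cR(L,U)$. Steps 1 and 2 prove \eqref{eq.upper}, and Steps 3 and 4
prove \eqref{eq.lower}.

{\bf Step 1.} Assume that $\cR<\infty$. We first move $h$ away from the
barriers. Let $\cG:=\cG(\cT)$. Let $\cG_1$ consist of the cubes of $\cG$ with
$r_Q<1$ or $\inf_{Q^*}v_h\le1$, and $\cG_2$ of the cubes of $\cG$ that touch a
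cube of $\cG_1$, including those of $\cG_1$. By Lemma~\ref{lem.whitney} and
\eqref{eq.count}, $\#\cG_2\le C\cR$.

For $Q\in\cG$, the interval
$J_Q:=[-\inf_{Q^*}(h-L),\inf_{Q^*}(U-h)]$ contains $0$ and has length greater
than $r_Q^H$. So there is $\beta_Q$ with
\[
|\beta_Q|\le r_Q^H/2,\qquad[\beta_Q-r_Q^H/2,\,\beta_Q+r_Q^H/2]\subset J_Q,
\]
and we may take $\beta_Q=0$ for $Q\notin\cG_1$. By Lemma~\ref{lem.whitney} there
is a smooth partition of unity $(\varphi_Q)_{Q\in\cG}$ such that $\varphi_Q$ is
supported within distance $r_Q/4$ of $Q$ and
$|\partial^\alpha\varphi_Q|\le Cr_Q^{-|\alpha|}$ for $|\alpha|\le d+1$. The
support of $\varphi_Q$ meets only those cubes of $\cG$ that touch $Q$. Put
$k:=\sum_Q\beta_Q\varphi_Q$ and $g:=h+k$. Then $g\in\cC$, and
\begin{equation}\label{eq.room}
v_g\ge\frac12\sum_{P\in\cG}r_P^H\varphi_P\ge\frac14r_Q^H,\qquad
|k|\le r_Q^H\qquad\text{on }Q\in\cG.
\end{equation}
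Outside the cubes of $\cG_2$ we have $k=0$ and $v_g=v_h>1$. By
Lemma~\ref{lem.local}(iii), $\|k\|^2\le C\cR$. Since (a) fails for the cubes of
$\cG$, $\int|k|\,d|\mu|\le\#\cG_2$. Thus \eqref{eq.energy} gives
$\frac12\|g\|^2\le\frac12\|h\|^2+C\cR$.

{\bf Step 2.} By Theorem~\ref{th.var}, \eqref{eq.upper} will follow from
$\cN(v_g)\le C\cR$. The functions $v_g$ and $v_h$ differ on at most $\#\cG_2$
unit cubes, so $\cK(v_g)\le\cK(v_h)+C\#\cG_2$. If $P\in\cP(v_g)$, then by
\eqref{eq.room} the star $P^*$ meets some $Q\in\cG_2$ with
$r_P\ge4^{-1/H}r_Q$. For a given $Q$, at most $C$ such cubes $P$ have
$r_P\le r_Q$. If $r_P>r_Q$, then $P^*$ meets the ancestor of $Q$ of side $r_P$.
This ancestor is in $\cT$, and it meets at most $5^d$ stars of cubes of its own
size. Hence $\#\cP(v_g)\le C(\#\cG_2+\#\cT)\le C\cR$.

{\bf Step 3.} Assume that $p>0$ and put $F_0:=-\log p-\frac12\|h\|^2$. Let $g$
now be the barycenter from the proof of Theorem~\ref{th.var}, and $k:=g-h$. That
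proof and \eqref{eq.energy} show that
\begin{equation}\label{eq.budget}
\|k\|^2+\int|k|\,d|\mu|+\cN(v_g)\le CF_0.
\end{equation}
Apply \eqref{eq.jensen} with $f=h$ and with $e^\Phi$ the indicator of
$\{x:L-h\le x\le U-h\}$. Since $\langle g,h\rangle\ge\|h\|^2$, we get
$\PP(L-h\le X\le U-h)\ge e^{-F_0}$. By Lemma~\ref{lem.rare},
$\cK(v_h)\le CF_0$.

Next let $Q\notin\cP(v_g)$ satisfy (a). The measure $|\mu|$ is carried by
$\{h=L\}\cup\{h=U\}$, where $v_g\le|k|$. Hence
$r_Q^H|\mu|(Q^*\cap\{|k|>r_Q^H\})\ge1$. A point lies in at most $4^d$ stars of a
given size. Summing over dyadic $r$, we find that the number of such cubes is at
most
\[
4^d\int\sum_{r:\,r^H<|k|}r^H\,d|\mu|\le C\int|k|\,d|\mu|.
\]
By \eqref{eq.budget}, at most $CF_0$ cubes satisfy (a). If $U\equiv\infty$ or
$L\equiv-\infty$, no cube satisfies (b), and \eqref{eq.lower} is proved.

{\bf Step 4.} Let $s<3/2$ and let $Q$ satisfy (b). Choose $t',t''\in Q^*$ with
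$(U-h)(t')\le r_Q^H$ and $(h-L)(t'')\le r_Q^H$. Then $k(t')\le r_Q^H$ and
$k(t'')\ge-r_Q^H$. By continuity, $|k(z)|\le r_Q^H$ at some point $z$ of the
segment from $t'$ to $t''$. For a continuous function $f$, set
\begin{equation}\label{eq.omega}
\omega_Q(f):=r_Q^{-H}\sup_{t,z\in Q^*}|f(t)-2f(z)+f(2z-t)|.
\end{equation}
Since $|k|$ is nonnegative, $|k(t')|\le2|k(z)|+r_Q^H\omega_Q(|k|)$. Consequently,
\[
v_g(t')\le(U-h)(t')+|k(t')|\le\big(3+\omega_Q(|k|)\big)r_Q^H.
\]
So either $\omega_Q(|k|)>1$ or $\inf_{Q^*}v_g\le4r_Q^H$. By
Proposition~\ref{prop.osc} below and (BM), the first alternative holds for at
most $C\|k\|^2$ cubes. By \eqref{eq.count}, the second holds for at most
$C\cN(v_g)$ cubes. In view of \eqref{eq.budget}, this proves \eqref{eq.lower}.
\end{proof}

The restriction on $s$ cannot be removed. For $s\ge3/2$, it can be cheaper to
pass through a narrow gap with a steep slope.

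\begin{proposition}
If $s\ge3/2$, then there is no $c>0$ such that \eqref{eq.lower} holds for all
pairs of barriers.
\end{proposition}

\begin{proof}
Here $d\ge2$. Let $D:=[0,1]^{d-1}$ and let $\rho<1/2$ be dyadic. Put $L=0$ on
$D\times\{\rho\}$ and $U=0$ on $D\times\{-\rho\}$, with $L=-\infty$ and
$U=\infty$ elsewhere. Then $h=0$. The cubes of side $\rho$ contained in
$D\times[0,\rho)$ satisfy (b), so $\cR(L,U)\ge\rho^{1-d}$. We show that
$-\log p=o(\rho^{1-d})$ as $\rho\to0$.

Fix $B\ge1$ and define the odd function
\[
\psi(x):=\frac{B\rho^H}{J}\int_\R
\frac{\sin(\lambda x)\sin(\lambda\rho)}{(1+\lambda^2)^s}\,d\lambda,\qquad
J:=\int_\R\frac{\sin^2(\lambda\rho)}{(1+\lambda^2)^s}\,d\lambda.
\]
Then $\psi(\rho)=B\rho^H$, and the squared Sobolev norm of $\psi$ of order $s$ on
$\R$ is $CB^2\rho^{2H}/J$. We have $J\ge c\rho^2$, and
$J\ge c\rho^2\log(1/\rho)$ if $s=3/2$. Since $2H-2=(1-d)+(2s-3)$, this squared
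norm is $o(\rho^{1-d})$. Let $g(t',t_d):=\chi(t')\psi(t_d)$, where
$\chi\in C_c^\infty(\R^{d-1})$ equals $1$ on $D$. Then $g\in\cC$ and
$\|g\|^2=o(\rho^{1-d})$. Moreover, $v_g=B\rho^H$ on $D\times\{\pm\rho\}$ and
$v_g=\infty$ elsewhere, so $\cN(v_g)\le C(B^{1/H}\rho)^{1-d}+C$. By
Theorem~\ref{th.var},
\[
\limsup_{\rho\to0}\rho^{d-1}(-\log p)\le CB^{(1-d)/H},
\]
and we let $B\to\infty$.
\end{proof}

With two barriers the remainder can be arbitrarily large when $h=0$. With one
barrier on a bounded set it is controlled by the energy. In particular, for a
trend of size $y$ as in \cite{HMS}, $-\log p$ differs from $\frac12\|h\|^2$ by
$O(y^{d/(d+H)})$.

\begin{corollary}
Let $T\ge1$, $U\equiv\infty$, and $L=-\infty$ outside $[-T,T]^d$. Then, with
constants depending also on $T$,
\[
c\log(1+\|h\|)-C\le-\log p-\frac12\|h\|^2\le C(1+\|h\|)^{d/(d+H)}.
\]
\end{corollary}

\begin{proof}
The function $L$ is bounded above, so $\cC\ne\emptyset$. The measure $\mu$ is
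nonnegative and carried by $[-T,T]^d$. Let $m$ be its mass. Testing against a
cutoff gives $m\le C\|h\|$. Also $\|h\|^2=\int h\,d\mu\le m\|h\|$, because
$|h(t)|\le\|h\|$. Thus $m\asymp\|h\|$. The number of pinched cubes of side $r$
is at most $C\min(r^{-d},mr^H)$, and it is at least $1$ when $mr^{H+d}\ge C$.
Sum over dyadic $r\le1$, note that $\cK(v_h)\le C$, and apply
Theorem~\ref{th.explicit}.
\end{proof}

It remains to prove the estimate used in Step 4. It is one half of the
well-known description of Sobolev spaces by local oscillations \cite{Tr}.

\begin{proposition}\label{prop.osc}
If $s<2$ and $\omega_Q$ is given by \eqref{eq.omega}, then
$\sum_Q\omega_Q(f)^2\le C\|f\|_s^2$ for $f\in\HH$.
\end{proposition}

\begin{proof}
Write $f=\sum_{j\ge0}f_j$, where $\hat f_j$ is supported in
$\{|\lambda|\le2^j\}$ and $\eta_j:=2^{js}\|f_j\|_{L^2}$ satisfies
$\sum_j\eta_j^2\le C\|f\|_s^2$. Let $Q^{**}$ be the cube of side $9r_Q$
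concentric with $Q$. It contains all points occurring in \eqref{eq.omega}. Any
function $u$ with spectrum in $\{|\lambda|\le2^j\}$ is reproduced by convolution
with a dilated Schwartz function, so
\[
|u(t)|^2\le C\int|u(y)|^2\,2^{jd}(1+2^j|t-y|)^{-2d}\,dy.
\]
It follows that
\[
\sum_{r_Q=2^{-m}}\sup_{Q^{**}}|u|^2\le C2^{(j\vee m)d}\|u\|_{L^2}^2.
\]
For $j>m$, apply this to $u=f_j$. For $j\le m$, use Taylor's formula and apply
it to the second derivatives of $f_j$. By the triangle inequality in $\ell^2$,
\[
\Big(\sum_{r_Q=2^{-m}}\omega_Q(f)^2\Big)^{1/2}
\le C\sum_{j\le m}2^{-(2-s)(m-j)}\eta_j+C\sum_{j>m}2^{-H(j-m)}\eta_j.
\]
Young's inequality for convolutions of sequences completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} R. J. Adler, E. Moldavskaya and G. Samorodnitsky, On the existence
of paths between points in high level excursion sets of Gaussian random fields,
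\emph{Ann. Probab.} 42 (2014), 1020--1053.

\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de
Sobolev, \emph{J. Funct. Anal.} 97 (1991), 351--360.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, Improved H\"older and reverse
H\"older inequalities for Gaussian random vectors, \emph{Adv. Math.} 280 (2015),
643--689.

\bibitem{DHN} K. D\k{e}bicki, E. Hashorva and S. Novikov, Tail behaviour of
infimum of Gaussian processes, arXiv:2611.11285.

\bibitem{Er} P. Erd\H{o}s, On the law of the iterated logarithm, \emph{Ann. of
Math.} 43 (1942), 419--436.

\bibitem{FS} P. L. Ferrari and H. Spohn, Constrained Brownian motion:
fluctuations away from circular and parabolic barriers, \emph{Ann. Probab.} 33
(2005), 1302--1325.

\bibitem{FJ} M. Frazier and B. Jawerth, Decomposition of Besov spaces,
\emph{Indiana Univ. Math. J.} 34 (1985), 777--799.

\bibitem{Gr} P. Groeneboom, Brownian motion with a parabolic drift and Airy
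functions, \emph{Probab. Theory Related Fields} 81 (1989), 79--109.

\bibitem{HMS} E. Hashorva, Yu. Mishura and G. Shevchenko, Boundary non-crossing
probabilities of Gaussian processes: sharp bounds and asymptotics, \emph{J.
Theoret. Probab.} 34 (2021), 728--754.

\bibitem{KLL} J. Kuelbs, W. V. Li and W. Linde, The Gaussian measure of shifted
balls, \emph{Probab. Theory Related Fields} 98 (1994), 143--162.

\bibitem{Li} M. Lifshits, \emph{Lectures on Gaussian Processes}, Springer, 2012.

\bibitem{LLS} M. Lifshits, W. Linde and Z. Shi, Small deviations of Gaussian
random fields in $L_q$-spaces, \emph{Electron. J. Probab.} 11 (2006),
1204--1233.

\bibitem{MP} V. D. Milman and A. Pajor, Entropy and asymptotic geometry of
non-symmetric convex bodies, \emph{Adv. Math.} 152 (2000), 314--335.

\bibitem{Mo} A. A. Mogul'skii, Small deviations in a space of trajectories,
\emph{Theory Probab. Appl.} 19 (1974), 726--736.

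\bibitem{MR} D. Monrad and H. Rootz\'en, Small values of Gaussian processes and
functional laws of the iterated logarithm, \emph{Probab. Theory Related Fields}
101 (1995), 173--192.

\bibitem{Mou} J. Mourtada, Quantitative characterization of Gaussian small ball
probabilities, arXiv:2611.17071.

\bibitem{No} A. A. Novikov, On estimates and the asymptotic behavior of nonexit
probabilities of a Wiener process to a moving boundary, \emph{Math. USSR-Sb.} 38
(1981), 495--505.

\bibitem{Pe} I. Petrovsky, Zur ersten Randwertaufgabe der
W\"armeleitungsgleichung, \emph{Compositio Math.} 1 (1935), 383--419.

\bibitem{Pi} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian
Processes and Fields}, Amer. Math. Soc., 1996.

\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture
extended to some multivariate gamma distributions, \emph{Far East J. Theor.
Stat.} 48 (2014), 139--145.

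\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{Wa} H. Watanabe, An asymptotic property of Gaussian processes. I,
\emph{Trans. Amer. Math. Soc.} 148 (1970), 233--248.

\bibitem{WCS} Z. Wu, A. Chakrabarty and G. Samorodnitsky, High minima of
non-smooth Gaussian processes, \emph{Electron. Commun. Probab.} 24 (2019).

\end{thebibliography}

\end{document}
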